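\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Ramanujan graphs and a spectral Moore problem]{Simple bipartite Ramanujan graphs of all orders and a spectral Moore problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v(k,\theta)$ be the largest order of a connected $k$-regular graph with second largest eigenvalue at most $\theta$. Gupta recently determined $\limsup_{k\to\infty}(v(k,\theta)-2k)$. For every real $\theta\geq1$ and every $k\geq2$, we show that
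\[
v(k,\theta)\geq2k+2\left\lfloor1+\frac{\theta^2}{4}\right\rfloor,
\]
with equality once $k$ exceeds an explicit bound. This includes the values $\theta=2\sqrt{d-1}$, which were left open. To obtain the lower bound, we prove that a simple $d$-regular bipartite Ramanujan graph on $2m$ vertices exists whenever $m\geq d\geq2$. We also show that $v(k,\theta)-2k$ has order $\theta^2$ uniformly for $k\geq4\theta^2(\theta+1)^2$, and that this range is asymptotically best possible.
\end{abstract}

\maketitle

\section{Introduction}
Graphs in this paper are simple, and $\lambda_1(G)\geq\cdots\geq\lambda_n(G)$ are the adjacency eigenvalues of a graph $G$ of order $n$. By the Alon-Boppana theorem \cite{Nilli}, only finitely many connected $k$-regular graphs satisfy $\lambda_2\leq\theta$ when $\theta<2\sqrt{k-1}$. Marcus, Spielman, and Srivastava \cite{MSS1} showed that there are infinitely many when $\theta\geq2\sqrt{k-1}$. The spectral Moore problem asks for the largest order $v(k,\theta)$ of such a graph, where we put $v(k,\theta)=\infty$ in the second case. Cioab\u{a}, Koolen, Nozaki, and Vermette \cite{CKNV} bounded $v(k,\theta)$ by linear programming, and Cioab\u{a}, Koolen, and Nozaki \cite{CKN} treated the bipartite analogue.

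We are interested in degrees that are large compared with $\theta$. Throughout, $\theta\geq1$ is real and
\[
L=\left\lfloor1+\frac{\theta^2}{4}\right\rfloor,
\qquad\text{so that}\qquad 2\sqrt{L-1}\leq\theta<2\sqrt L.
\]
Yang and Koolen \cite{YK} showed that $v(k,\theta)-2k$ stays bounded as $k\to\infty$. Gupta \cite{Gupta} proved that its limit superior is $2L$, which disproved a conjecture of theirs. He also obtained $v(k,\theta)=2k+2L$ for all sufficiently large $k$, except when $\theta=2\sqrt{d-1}$ for an integer $d\geq3$. He asked whether the exception can be removed, from which degree the upper bound holds, and what the extremal graphs are \cite[Questions 8.1--8.3]{Gupta}.

Our main result removes the exception, extends the lower bound to every degree, and makes the upper bound explicit. Define $t\geq3$ by $\theta=2\sqrt L\cos(\pi/t)$. We prove in Theorem~\ref{thm:main} that
\begin{equation}\label{eq:main}
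\begin{aligned}
v(k,\theta)&\geq2k+2L&&\text{for every }k\geq2,\\
v(k,\theta)&=2k+2L&&\text{for every }k\geq t^3(\theta+1)^{2t+2}.
\end{aligned}
\end{equation}

The lower bound requires bipartite Ramanujan graphs, that is, $d$-regular bipartite graphs with $\lambda_2\leq2\sqrt{d-1}$, of every order and without multiple edges. Marcus, Spielman, and Srivastava \cite{MSS4} obtained every order for multigraphs, and they point out that their graphs need not be simple. The coverings of Hall, Puder, and Sawin \cite{HPS} give simple examples whose part size $m$ is a multiple of the part size of a known example, such as $d$ or $d+1$. For fixed $d$ and all large $m$ with $dm$ even, one can take bipartite doubles of the Ramanujan graphs of Huang, McKenzie, and Yau \cite{HMY}; see \cite{OpenAI} for a deterministic construction with $m$ even. This already removes Gupta's exception when $d$ is even, but it gives no odd $m$ when $d$ is odd. In Theorem~\ref{thm:ram}, we prove that
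\begin{quote}
\emph{for all integers $m\geq d\geq2$, there is a simple $d$-regular bipartite graph with parts of size $m$ and $\lambda_2<2\sqrt{d-1}$.}
\end{quote}
The condition $m\geq d$ is clearly necessary. We obtain the neighborhoods of one part by cutting suitable subsets of the other part into random $d$-sets, so that no multiple edge can occur. The interlacing theorem of \cite{MSS4} reduces the problem to an expected characteristic polynomial, whose roots we bound by a multivariate barrier argument.

We also give a bound that is uniform in $\theta$. For $\theta\geq2$ and $k\geq\theta^2+\theta/2$, Theorem~\ref{thm:uniform} states that
\begin{equation}\label{eq:uniform}
v(k,\theta)\leq\max\left\{\binom{4\theta(\theta+1)}2,\ 2k+2\theta^2+\theta\right\}.
\end{equation}
Hence $\theta^2/2<v(k,\theta)-2k\leq2\theta^2+\theta$ whenever $k\geq4\theta^2(\theta+1)^2$. In this range, the explicit bound of \cite[Theorem 3.1]{Gupta} has excess $(4+o(1))\theta^3$. Real mutually unbiased bases give graphs with that larger excess and with $k=(4-o(1))\theta^4$. Thus, the range in which the excess is always $O(\theta^2)$ begins at $k=(4+o(1))\theta^4$. Our upper bounds use the switching method of Balla \cite{Balla} in the form developed in \cite{Gupta}.

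Section~\ref{sec:upper} proves \eqref{eq:uniform}. Section~\ref{sec:lower} constructs the Ramanujan graphs, and Section~\ref{sec:exact} completes the proof of \eqref{eq:main}. In Section~\ref{sec:extremal}, we describe the extremal graphs on three further intervals of $\theta$, and we find the least degree from which equality holds in \eqref{eq:main} when $\theta$ is slightly less than $2$. We do not determine this least degree in general; see Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}
The adjacency matrix, spectral radius, maximum degree, and average degree of $G$ are denoted by $A_G$, $\rho(G)$, $\Delta(G)$, and $\overline d(G)$. As usual, $J$ and $\one$ have all entries equal to $1$. To \emph{switch} $G$ along a partition $V(G)=X\cup Y$ is to exchange the edges and nonedges between $X$ and $Y$.

We take three lemmas from \cite[Lemmas 4.1, 5.1, and 5.2]{Gupta}. The second is a consequence of \cite[Lemmas 3.1 and 3.6]{Balla}.

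\begin{lemma}\label{lem:complement}
Suppose that $H$ is an $s$-regular bipartite graph with parts of size $m>2s\geq2$. Its bipartite complement $K_{m,m}\setminus E(H)$ is connected and $(m-s)$-regular, and has second largest eigenvalue $\lambda_2(H)$.
\end{lemma}

\begin{lemma}\label{lem:switch}
A $k$-regular graph with $\lambda_2\leq\theta$ whose order $n$ satisfies $n\geq2k+2$ and $n>\binom{4\theta(\theta+1)}2$ can be switched to a graph of maximum degree less than $\theta^3+\frac32\theta^2+\frac32\theta$.
\end{lemma}

\begin{lemma}\label{lem:cut}
Suppose that $G$ is $k$-regular of order $n=2k+2s$ with $s\geq1$, and that switching along $X\cup Y$ produces a graph $F$ with $\Delta(F)<k$. Put $b=(|X|-|Y|)/2$, and let $a_v$ count the neighbors of $v$ in its own part. The degree of $v$ in $F$ is $s-b+2a_v$ for $v\in X$ and $s+b+2a_v$ for $v\in Y$. Moreover,
\[
s\leq\Delta(F),\qquad s+2|b|\geq\lceil s\rceil,\qquad
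\overline d(F)\geq s+2|b|-\frac{2\Delta(F)^2}{n}.
\]
\end{lemma}

The next lemma combines \cite[Lemmas 3 and 6]{Jiang}. Its first assertion goes back to Mohar \cite{Mohar}.

\begin{lemma}\label{lem:ball}
Let $r\geq1$. Every ball of radius $r$ in a graph $F$ has spectral radius at least that of the corresponding ball in the universal cover. If $\overline d(F)\geq1$, then some ball of radius $r$ in $F$ has spectral radius at least $2\sqrt{\overline d(F)-1}\cos\frac{\pi}{r+2}$.
\end{lemma}

We need the following case of \cite[Theorems 3.3 and 3.4, Lemma 3.5]{MSS4}.

\begin{theorem}\label{thm:MSS}
Let $A_1,\ldots,A_h$ be real symmetric matrices of order $m$, and let $T_1,\ldots,T_h\subseteq[m]$. Let $\Pi_1,\ldots,\Pi_h$ be independent permutation matrices, where $\Pi_i$ permutes $T_i$ uniformly at random and fixes the other coordinates. Put $A=\sum_i\Pi_iA_i\Pi_i^T$. Then $\E\det(xI-A)$ has only real roots, and with positive probability $\lambda_2(A)$ is at most its second largest root.
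\end{theorem}

Finally, a nonzero real polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. We use three standard facts \cite{Wagner}. First, $\det(M+\sum_iz_iP_i)$ is stable if $M\succ0$ and $P_i\succeq0$. Second, substituting a real number for a variable of a stable polynomial gives a stable polynomial or zero. Third, if $z$ occurs with degree at most $n$, then stability is preserved on replacing each $z^a$ by $e_a(u_1,\ldots,u_n)/\binom na$. Here $u_1,\ldots,u_n$ are new variables and $e_a$ is the elementary symmetric polynomial. The third fact follows from the Grace-Walsh-Szeg\H{o} theorem.

\section{A uniform upper bound on $v(k,\theta)$}\label{sec:upper}
The following estimate is implicit in \cite{Balla} and in the proof of \cite[Lemma 5.3]{Gupta}.

\begin{lemma}\label{lem:test}
Let $G$ be $k$-regular of order $n\geq2k+2$ with $\lambda_2(G)\leq\theta$, and let $F$ be obtained from $G$ by switching. Every nonnegative vector $x$ satisfies
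\[
x^TA_Fx\leq\theta\|x\|^2+\frac{2\Delta(F)}n(\one^Tx)^2.
\]
In particular, $\rho(H)\leq\theta+2\Delta(F)|V(H)|/n$ for every subgraph $H$ of $F$.
\end{lemma}
\begin{proof}
The eigenvalues of $\theta I+\frac12J-A_G$ are $\theta+\frac n2-k$ and $\theta-\lambda_i(G)$ for $i\geq2$, so this matrix is positive semidefinite. Conjugation by a diagonal sign matrix turns it into $\theta I+\frac12J-A_F$. Put $c=\one^Tx$ and $z=x-\frac cn\one$. Since $Jz=0$,
\[
\theta\|x\|^2\geq\theta\|z\|^2\geq z^TA_Fz
\geq x^TA_Fx-\frac{2c}n\one^TA_Fx\geq x^TA_Fx-\frac{2\Delta(F)c^2}n.
\]
For the last assertion, take a unit Perron vector of $H$, for which $c^2\leq|V(H)|$.
\end{proof}

Balla \cite{Balla} improves degree bounds for equiangular lines by a bootstrapping argument. We show that such an argument works in the whole range of Lemma~\ref{lem:switch}.

\begin{lemma}\label{lem:degree}
If $\theta\geq2$, then the switched graph $F$ in Lemma~\ref{lem:switch} satisfies $\Delta(F)<\theta^2+\theta/2$.
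\end{lemma}
\begin{proof}
Write $\Delta=\Delta(F)$ and assume that $\Delta>0$. Apply Lemma~\ref{lem:test} to the vector with value $\Delta/\theta$ at a vertex of degree $\Delta$, value $1$ at its neighbors, and value $0$ elsewhere. This gives
\[
\frac{2\Delta^2}\theta\leq\frac{\Delta^2}\theta+\theta\Delta+\frac{2\Delta^3(\theta+1)^2}{\theta^2n},
\qquad\text{that is,}\qquad
\Delta-\eta\Delta^2\leq\theta^2,
\]
where $\eta=2(\theta+1)^2/(\theta n)$. Since $4\theta(\theta+1)\geq24$, we have $n>\frac{23}{24}\cdot8\theta^2(\theta+1)^2$, and so $\eta<6/(23\theta^3)$. Put $y_1=\theta^2+\theta/2$ and $y_2=\theta^3+\frac32\theta^2+\frac32\theta$. Then
\[
\eta y_1^2<\frac6{23}\cdot\frac{25}{16}\,\theta<\frac\theta2,\qquad
\eta y_2<\frac6{23}\cdot\frac{17}8<\frac59,\qquad y_2>\frac72\theta^2.
\]
Thus, the concave function $y-\eta y^2$ exceeds $\theta^2$ at $y_1$ and at $y_2$, and hence on $[y_1,y_2]$. As $\Delta<y_2$, we conclude that $\Delta<y_1$.
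\end{proof}

\begin{theorem}\label{thm:uniform}
Inequality \eqref{eq:uniform} holds for all $\theta\geq2$ and $k\geq\theta^2+\theta/2$. In particular, $v(k,\theta)\leq2k+2\theta^2+\theta$ for $k\geq4\theta^2(\theta+1)^2$.
\end{theorem}
\begin{proof}
Let $G$ be $k$-regular with $\lambda_2(G)\leq\theta$ and order $n=2k+2s$. We may assume that $s\geq1$ and $n>\binom{4\theta(\theta+1)}2$. Lemma~\ref{lem:degree} gives a switched graph with $\Delta(F)<\theta^2+\theta/2\leq k$. By Lemma~\ref{lem:cut}, $s<\theta^2+\theta/2$.
\end{proof}

The first term in \eqref{eq:uniform} is $(8+o(1))\theta^4$. The next example shows that neither this constant nor the constant $4$ in Theorem~\ref{thm:uniform} can be lowered. It uses the configuration behind the equiangular lines of de Caen \cite{deCaen}.

\begin{proposition}\label{prop:kerdock}
Let $\theta\geq2$ be a power of $2$, and let $k=(2\theta^2-1)(2\theta^2-\theta)$. Then
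\[
v(k,\theta)\geq8\theta^4=2k+4\theta^3+4\theta^2-2\theta.
\]
\end{proposition}
\begin{proof}
There are $2\theta^2+1$ orthonormal bases of $\R^{4\theta^2}$ such that vectors from different bases have inner product $\pm1/(2\theta)$ \cite{CCKS}. Fix a vector $e$ in one basis. Choose the signs of the $8\theta^4$ vectors in the other bases so that each has inner product $1/(2\theta)$ with $e$, and join two of them if their inner product is negative.

Each of these $2\theta^2$ bases has sum $2\theta e$. Hence, the inner products of a vertex with the vectors of another basis add up to $1$, and exactly $2\theta^2-\theta$ of them are negative. The graph is therefore $k$-regular. Let $\Gamma$ be the Gram matrix of the vertices, and let $Z$ be the block diagonal matrix with an all-ones block for each basis. The adjacency matrix $A$ satisfies $2A=2\theta I+J-Z-2\theta\Gamma$. Since $Z$ and $\Gamma$ are positive semidefinite, $\lambda_2\leq\theta<k$. In particular, the graph is connected.
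\end{proof}

\section{Ramanujan graphs and a lower bound on $v(k,\theta)$}\label{sec:lower}
Call a $0$-$1$ matrix $B$ of order $m\geq2$ \emph{$d$-regular} if all its row and column sums are $d$. Let $V=\one^\perp\subset\R^m$, and let $\sigma(B)$ be the operator norm of $B$ on $V$. Then $B$ is the biadjacency matrix of a simple $d$-regular bipartite graph with $\lambda_2=\sigma(B)$. Note that $\sigma(J-B)=\sigma(B)$.

A \emph{system of layers} is a list of nonempty sets $T_1,\ldots,T_h\subseteq[m]$, of sizes $|T_i|=dr_i$ with $r_i$ an integer, such that every element of $[m]$ lies in exactly $d$ of them. Partition each layer into sets of size $d$. The incidence vectors of the $\sum_ir_i=m$ parts are the rows of a $d$-regular matrix $B$, which we call a \emph{splitting} of the system. The case in which every layer is $[m]$ is closely related to the claw matchings of Gribinski and Marcus \cite{GM}.

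For $T\subseteq[m]$, let $\one_T$ be its incidence vector and put $J_T=\one_T\one_T^T$. Let $V_i$ consist of the vectors in $V$ supported on $T_i$, and let $P_i$ be the orthogonal projection onto $V_i$. Given a splitting, let $Q_i$ be the orthogonal projection onto the vectors in $V_i$ that are constant on every part of $T_i$. Its rank is $r_i-1$. With $N=\sum_iJ_{T_i}/|T_i|$, we have
\begin{equation}\label{eq:layers}
N\one=d\one,\qquad\sum_iP_i=dI-N,\qquad B^TB=dN+d\sum_iQ_i.
\end{equation}
All these matrices preserve $V$. Unless stated otherwise, we regard them as operators on $V$.

We begin with two inequalities. For positive $y_a$, the first is a form of Darroch's relation between the mean and the mode of a sum of independent trials \cite{Darroch}. We need to allow negative values.

\begin{lemma}\label{lem:darroch}
Let $\tau>0$, and let $\ell\geq1$ be an integer. If $y_1,\ldots,y_n>-\tau$ and $\sum_ay_a/(y_a+\tau)\geq\ell$, then $e_\ell(y)\geq\tau e_{\ell-1}(y)>0$.
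\end{lemma}
\begin{proof}
We use induction on $\ell$. Let $\alpha_a$ and $\beta_a$ be the values of $e_{\ell-2}$ and $e_{\ell-1}$ after $y_a$ is omitted, where $e_{-1}=0$. Thus, $e_{\ell-1}(y)=\beta_a+y_a\alpha_a$. We claim that $\beta_a\geq\tau\alpha_a$ and $e_{\ell-1}(y)>0$. This is clear for $\ell=1$. For $\ell\geq2$, every term $y_a/(y_a+\tau)$ is less than $1$, so induction gives $\beta_a\geq\tau\alpha_a>0$. Then $e_{\ell-1}(y)\geq(\tau+y_a)\alpha_a>0$, as claimed. Now
\[
y_a\beta_a-\frac{\tau y_a}{y_a+\tau}\,e_{\ell-1}(y)
=\frac{y_a^2}{y_a+\tau}(\beta_a-\tau\alpha_a)\geq0.
\]
Summing over $a$ and using $\sum_ay_a\beta_a=\ell e_\ell(y)$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:monotone}
Let $d,r\geq2$ be integers, let $0<R<d$, and put $n=dr-1$. Let $(u_1,\ldots,u_n)$ be a uniformly random arrangement of $r-1$ copies of $R-d$ and $n-r+1$ copies of $R$. All first partial derivatives of
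\[
f(g)=\E\prod_{a=1}^n(1+g_au_a)
\]
are nonnegative on the set of $g\geq0$ with $(d-R)\sum_ag_a\leq dr-2-d(r-1)/R$. In particular, $f\geq1$ on this set.
\end{lemma}
\begin{proof}
Put $\ell=r-1$, $\tau=(d-R)/R$, and $y_a=(1-(d-R)g_a)/(1+Rg_a)$ for $a<n$. Then
\[
\frac{\partial f}{\partial g_n}=R\binom n\ell^{-1}\bigl(e_\ell(y)-\tau e_{\ell-1}(y)\bigr)\prod_{a<n}(1+Rg_a).
\]
We have $y_a+\tau=d/(R(1+Rg_a))>0$ and
\[
\sum_{a<n}\frac{y_a}{y_a+\tau}=\frac Rd\Bigl(dr-2-(d-R)\sum_{a<n}g_a\Bigr)\geq\ell.
\]
Lemma~\ref{lem:darroch} shows that $\partial f/\partial g_n\geq0$. The other derivatives follow by symmetry, and $f(0)=1$.
\end{proof}

The following criterion is the main step. Its proof follows the pattern of the multivariate barrier method of \cite{MSS2}, with Lemma~\ref{lem:monotone} replacing the estimate for a rank-one update. The averaging over exterior powers is as in \cite{HPS}. See \cite{LR} for a general study of multivariate finite free convolutions.

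\begin{proposition}\label{prop:split}
Consider a system of layers with $d\geq2$. Let $x$ be real and let $0\leq R_i<d$. Suppose that
\[
M=xI-dN-\sum_iR_iP_i
\]
is positive definite on $V$. Suppose also that, whenever $r_i\geq2$, we have $R_i>0$ and
\begin{equation}\label{eq:criterion}
(d-R_i)\tr(P_iM^{-1})\leq dr_i-2-\frac{d(r_i-1)}{R_i}.
\end{equation}
Then the system has a splitting $B$ with $\sigma(B)^2<x$.
\end{proposition}
\begin{proof}
If $r_i=1$, then $Q_i=0$. Replacing such an $R_i$ by $0$ increases $M$ and preserves the hypotheses, so we may do so. Let $T_1,\ldots,T_{h'}$ be the layers with $r_i\geq2$, and partition them independently and uniformly at random. By \eqref{eq:layers},
\[
xI-B^TB=M+\sum_{i\leq h'}Y_i,\qquad Y_i=R_iP_i-dQ_i.
\]

We first compute the expected determinant. Put $n_i=\dim V_i=dr_i-1$. Let $u$ and $f_i$ be the random vector and the function of Lemma~\ref{lem:monotone} for $r=r_i$ and $R=R_i$. The entries of $u$ are the eigenvalues of $Y_i$ on $V_i$. For $0\leq a\leq n_i$, the operator $\E\bigwedge^aY_i$ is supported on $\bigwedge^aV_i$ and commutes with all permutations of $T_i$. This representation of the symmetric group is irreducible \cite[Proposition 3.12]{FH}. Schur's lemma and a comparison of traces give
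\[
\E{\textstyle\bigwedge^a}Y_i=c_{i,a}{\textstyle\bigwedge^a}P_i,\qquad
c_{i,a}=\frac{e_a(u)}{\binom{n_i}a}=\E(u_1\cdots u_a).
\]
Let $\cT_i$ be the linear map that replaces $z_i^a$ by $c_{i,a}$. For fixed $X$, the determinant of $X+Y$ is a linear combination of the minors of $Y$. Hence, $\E\det(X+Y_i)=\cT_i\det(X+z_iP_i)$. Define
\[
p_0=\det\Bigl(M+\sum_{i\leq h'}z_iP_i\Bigr),\qquad p_i=\cT_ip_{i-1}.
\]
By independence, $\E\det(xI-B^TB)=p_{h'}$.

We prove by induction that $p_i(z_{i+1},\ldots,z_{h'})$ is stable, is positive for $z\geq0$, and satisfies
\begin{equation}\label{eq:barrier}
\partial_l\log p_i(z)\leq\tr(P_lM^{-1})\qquad(z\geq0,\ l>i).
\end{equation}
For $i=0$, this follows from $M+\sum_lz_lP_l\succeq M\succ0$. Assume it for $i-1$, and let $z=(z_{i+1},\ldots,z_{h'})\geq0$. As a polynomial in $z_i$, the function $p_{i-1}(z_i,z)$ has degree at most $n_i$ and has only negative real roots. Therefore,
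\[
p_{i-1}(z_i,z)=p_{i-1}(0,z)\prod_{a=1}^{n_i}\bigl(1+g_a(z)z_i\bigr),\qquad g_1(z)\geq\cdots\geq g_{n_i}(z)\geq0.
\]
The sum of the $g_a(z)$ is $\partial_i\log p_{i-1}(0,z)$. By \eqref{eq:barrier} and \eqref{eq:criterion}, the vector $g(z)$ lies in the convex set described in Lemma~\ref{lem:monotone}. Applying $\cT_i$ gives
\begin{equation}\label{eq:step}
p_i(z)=p_{i-1}(0,z)\,f_i(g(z))>0.
\end{equation}
In particular, $p_i\neq0$, and the facts in Section~\ref{sec:prelim} show that $p_i$ is stable.

Next, each $g_a$ is nonincreasing in each $z_l$. To see this, fix the other coordinates of $z$. The numbers $g_a$ are the roots in $\zeta$ of $\zeta^{n_i}p_{i-1}(-1/\zeta,z)$, which is a stable polynomial in $\zeta$ and $z_l$. They are continuous for $z_l\geq0$ and analytic except at finitely many points. If $g_a$ had a positive derivative somewhere, then adding a small positive imaginary part to $z_l$ would move $g_a$ into the upper half-plane, contrary to stability. Lemma~\ref{lem:monotone} now shows that $f_i(g(z))$ is nonincreasing in $z_l$. Together with \eqref{eq:step}, this proves \eqref{eq:barrier} for $i$.

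We have shown that $\chi(x):=\E\det(xI-B^TB)>0$. The hypotheses remain true when $x$ is increased, so every real root of $\chi$ is less than $x$. On $\R^m$, the expected characteristic polynomial of $B^TB$ is $(y-d^2)\chi(y)$. The matrix $B^TB$ has the form required in Theorem~\ref{thm:MSS}, with $A_i=\sum_UJ_U$ summed over the parts $U$ of a fixed partition of $T_i$. Hence, some splitting satisfies $\sigma(B)^2=\lambda_2(B^TB)<x$.
\end{proof}

Let $\nu_1\geq\nu_2\geq\cdots\geq0$ be the eigenvalues of $N$ on $V$. The trace of $N$ on $\R^m$ is $h$, so $\sum_a\nu_a=h-d$. For $\xi>\nu_1$, put
\[
\cE(\xi)=\sum_a\frac{\nu_a}{\xi-\nu_a}.
\]

\begin{corollary}\label{cor:split}
Let $d\geq3$. A system of layers has a splitting with $\sigma(B)^2<4(d-1)$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\nu_1<2$ and $\cE(2)\leq d-3$.
\item[(ii)] Every $r_i$ is at most $2$, and $\xi=\frac{5d-8}{2d-3}$ satisfies $\nu_1<\xi$ and $\cE(\xi)\leq\frac{4d-13}3$.
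\end{enumerate}
\end{corollary}
\begin{proof}
Take $x=4(d-1)$ and $R_i=R$ for all $i$. By \eqref{eq:layers}, $M=(d-R)(\xi I-N)$, where $\xi=(x-dR)/(d-R)$. Since $\xi(\xi I-N)^{-1}=I+N(\xi I-N)^{-1}$, we obtain
\[
\xi(d-R)\tr(P_iM^{-1})\leq dr_i-1+\cE(\xi).
\]
Thus, \eqref{eq:criterion} holds if
\[
\cE(\xi)\leq\xi\Bigl(dr_i-2-\frac{d(r_i-1)}R\Bigr)-(dr_i-1).
\]
For $R=2$, we have $\xi=2$ and the right side is $d-3$. For $R=3/2$ and $r_i=2$, we have $\xi=(5d-8)/(2d-3)$ and the right side is $(4d-13)/3$.
\end{proof}

We build our layers from smaller regular matrices. Let $q\geq2$, $c\geq0$, and $1\leq w\leq q$, and put $D=d+c$ and $m=qD+w$. Let $B_0$ be block diagonal, with $q-w$ blocks of order $D$ and $w$ blocks of order $D+1$, all $d$-regular. For $1\leq a\leq D+1$, let $T_a$ be the union of the supports of the $a$th rows of the blocks. These sets form a system of layers with
\begin{equation}\label{eq:system}
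r_1=\cdots=r_D=q,\qquad r_{D+1}=w,\qquad\sum_a\nu_a=c+1.
\end{equation}

\begin{lemma}\label{lem:nu}
Suppose that $c\geq1$, that $cq\leq d-2$, and that every block of $B_0$ satisfies $\sigma^2\leq4c$. Then
\[
\nu_2\leq\frac{4c}d,\qquad\nu_1\leq1+\frac{4(2c-1)}{3d}.
\]
\end{lemma}
\begin{proof}
Consider the vectors $\phi$ indexed by the rows of $B_0$ that take a common value $\phi_a$ on the $a$th rows of all blocks. Let $\Pi$ be the orthogonal projection onto these vectors, and let $W$ be the space of those orthogonal to $\one$. Then $dN=B_0^T\Pi B_0$. Hence, the nonzero numbers $d\nu_a$ are the nonzero eigenvalues of the quadratic form $\|B_0^T\phi\|^2$ on $W$. If $\Pi'$ is the orthogonal projection onto the vectors that are constant on each block, then
\[
\|B_0^T\phi\|^2\leq4c\|\phi\|^2+(d^2-4c)\|\Pi'\phi\|^2.
\]
Let $\phi\in W$ and $y=\phi_{D+1}$. Then $\phi_1+\cdots+\phi_D=-wy/q$. Thus, $\phi$ has sum $-wy/q$ on a block of order $D$ and sum $(q-w)y/q$ on a block of order $D+1$. It follows that
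\[
\|\Pi'\phi\|^2=\frac{w(q-w)m}{q^2D(D+1)}\,y^2,\qquad
\|\phi\|^2\geq\frac qD\Bigl(\frac{wy}q\Bigr)^2+wy^2=\frac{wm}{qD}\,y^2.
\]
On the hyperplane $y=0$, we have $\Pi'\phi=0$, which gives $d\nu_2\leq4c$. In general,
\[
d\nu_1\leq4c+\frac{(d^2-4c)(q-w)}{q(d+c+1)}.
\]
Here $d^2-4c\leq d^2-4$ and $(q-w)/q\leq1-1/q\leq(d-c-2)/(d-2)$. Therefore,
\[
d\nu_1\leq4c+\frac{(d+2)(d-c-2)}{d+c+1}=d+2c-1+\frac{2c^2+c-3}{d+c+1}.
\]
The last fraction is at most $(2c-1)/3$, because $d+c+1\geq3(c+1)$.
\end{proof}

\begin{theorem}\label{thm:ram}
For all integers $m\geq d\geq2$, there is a simple $d$-regular bipartite graph with parts of size $m$ and $\lambda_2<2\sqrt{d-1}$.
\end{theorem}
\begin{proof}
We need a $d$-regular matrix of order $m$ with $\sigma^2<4(d-1)$. For $d=2$, the cycle $C_{2m}$ provides one, so let $d\geq3$. We use induction on $m$. For fixed $m$, it is enough to treat $d\leq m/2$. Indeed, if $d>m/2$, we can then take $J-C$, where $C$ is $(m-d)$-regular with $\sigma(C)^2\leq\max\{1,4(m-d-1)\}$.

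Write $m=dq+j$ with $q\geq2$ and $0\leq j<d$. If $j=0$, take $d$ copies of $[m]$ as the layers. Then $N=0$ on $V$, and Corollary~\ref{cor:split}(i) applies.

Otherwise, write $j=cq+w$ with $c\geq0$ and $1\leq w\leq q$, so that $cq\leq d-2$. We use the system \eqref{eq:system} with blocks $J-C$ and $J-C'$, where $C$ is $c$-regular of order $D$ and $C'$ is $(c+1)$-regular of order $D+1$. If $c=0$, take $C=0$ and $C'=I$. If $c\geq1$, the induction hypothesis lets us choose both with $\sigma^2\leq4c$, since $D+1<m$. There are five cases.

\smallskip
\emph{Case 1: $c=0$ and $d\geq4$.} The $\nu_a$ have sum $1$, so $\cE(2)\leq1\leq d-3$. Corollary~\ref{cor:split}(i) applies.

\smallskip
\emph{Case 2: $d=3$.} Here $c=0$ and $w=j$. Replace $T_4$ by the $j$ triples $U_1,\ldots,U_j$ from which it was formed, and put $U=U_1\cup\cdots\cup U_j$. The sets $S_a=[m]\setminus T_a$, for $a=1,2,3$, partition $U$, and each meets every $U_i$ exactly once. We apply Proposition~\ref{prop:split} with $x=8$, taking $R=2$ on $T_1,T_2,T_3$ and $R=0$ on the triples. Let $I_U$ be the diagonal matrix with diagonal $\one_U$, and put $\Sigma=P_1+P_2+P_3$. Then
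\[
\Sigma=3I-I_U-\frac1{3q}\sum_{a=1}^3J_{T_a},\qquad
M=2I+2I_U-\sum_{i=1}^jJ_{U_i}-\frac1{3q}\sum_{a=1}^3J_{T_a}.
\]
With $\varepsilon=j/(3q)$, the space $V$ is the sum of the following common eigenspaces.
\[
\begin{array}{l|c|c|c}
\text{vectors in }V&\text{dimension}&\Sigma&M\\\hline
\text{zero on }U&m-3j-1&3&2\\
\text{zero off }U,\text{ sum zero on each }U_i\text{ and }S_a&2(j-1)&2&4\\
\text{zero off }U,\text{ constant on each }U_i&j-1&2&1\\
\text{zero off }U,\text{ constant on each }S_a&2&2-\varepsilon&4-\varepsilon\\
\text{constant on }U\text{ and off }U&1&2+2\varepsilon&1+2\varepsilon
\end{array}
\]
Thus, $M\succ0$. By symmetry among $T_1,T_2,T_3$,
\[
3\tr(P_aM^{-1})=\tr(\Sigma M^{-1})\leq\frac32(m-3j-1)+3(j-1)+1+2=\frac32(3q-1).
\]
This is \eqref{eq:criterion} for $d=3$, $r_i=q$, and $R_i=2$.

\smallskip
\emph{Case 3: $c\geq1$ and $d\in\{4,5\}$.} Since $2\leq q<j<d$, the pair $(d,m)$ is $(4,11)$, $(5,13)$, $(5,14)$, or $(5,19)$. Let $B$ be the circulant matrix over $\mathbb Z_m$ with support $\{0,1,4,6\}$ if $d=4$ and $\{0,1,2,6,9\}$ if $d=5$. Every residue is a difference of two elements of the support. Hence, $B^TB-J$ is a nonnegative matrix with row sums $d^2-m$, and $\sigma(B)^2\leq d^2-m<4(d-1)$.

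\smallskip
The last two cases use the following observation. If $\nu_2\leq\gamma\leq\nu_*$, $\nu_1\leq\nu_*<\xi$, and $\sum_a\nu_a\leq S$, then
\begin{equation}\label{eq:Ebound}
\cE(\xi)\leq\frac{\nu_1}{\xi-\nu_*}+\frac{S-\nu_1}{\xi-\gamma}\leq\frac{\nu_*}{\xi-\nu_*}+\frac{S-\nu_*}{\xi-\gamma}.
\end{equation}

\smallskip
\emph{Case 4: $c\geq1$, $d\geq6$, and $q\geq3$.} Here $d\geq3c+2$. Let $\gamma$ and $\nu_*$ be the bounds on $\nu_2$ and $\nu_1$ in Lemma~\ref{lem:nu}, and let $S=c+1$. We have $\gamma\leq\nu_*$ and $1<\nu_*<2$, so \eqref{eq:Ebound} gives
\[
\cE(2)\leq1+\frac{16c-8}{3d-8c+4}+\frac{cd}{2d-4c}.
\]
The right side decreases with $d$. If $c=1$, it is at most $1+\frac47+\frac34<3\leq d-3$. If $c\geq2$, it is at most
\[
1+\frac{16c-8}{c+10}+\frac{c(3c+2)}{2c+4}\leq1+\frac{3c-2}2+\frac{3c-2}2=3c-1\leq d-3.
\]
Corollary~\ref{cor:split}(i) applies.

\smallskip
\emph{Case 5: $c\geq1$, $d\geq6$, and $q=2$.} Since $2c\leq d-2$, Lemma~\ref{lem:nu} allows us to take
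\[
\gamma=2-\frac4d,\qquad\nu_*=\frac73-\frac4d,\qquad S=\frac d2.
\]
The number $\xi=\frac{5d-8}{2d-3}=\frac52-\frac1{4d-6}$ is at least $\xi_0=\frac52-\frac1{3d}$, and $\xi_0>\nu_*$. By \eqref{eq:Ebound},
\[
\cE(\xi)\leq\cE(\xi_0)\leq\frac{14d-24}{d+22}+\frac{3d^2-14d+24}{3d+22}
=d+2-\frac{332}{d+22}+\frac{288}{3d+22}.
\]
For $d\geq6$, we have $288/(3d+22)\leq202/(d+22)$ and $(19-d)(d+22)\leq390$. Hence,
\[
\cE(\xi)\leq d+2-\frac{130}{d+22}\leq\frac{4d-13}3,
\]
and Corollary~\ref{cor:split}(ii) applies.
\end{proof}

\begin{corollary}\label{cor:lower}
For every real $\theta\geq1$ and every $k\geq2$, we have $v(k,\theta)\geq2k+2L$.
\end{corollary}
\begin{proof}
Put $m=k+L$. If $k\leq L$, Theorem~\ref{thm:ram} gives a $k$-regular graph of order $2m$ with $\lambda_2<2\sqrt{k-1}\leq\theta$. It is connected, since $\lambda_2<k$. Now let $k>L$. There is an $L$-regular bipartite graph with parts of size $m$ and $\lambda_2\leq\theta$: use a perfect matching if $L=1$, and Theorem~\ref{thm:ram} otherwise. Lemma~\ref{lem:complement} applies to it because $m>2L$.
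\end{proof}

\section{The exact value of $v(k,\theta)$}\label{sec:exact}
The next lemma is a quantitative form of the argument in \cite[Section 5]{Gupta}.

\begin{lemma}\label{lem:quant}
Let $k\geq9(\theta+1)^4$, and let $G$ be $k$-regular of order $n=2k+2s$ with $s\geq1$ and $\lambda_2(G)\leq\theta$. Then $G$ can be switched to a graph $F$ with $\Delta(F)\leq(\theta+1)^2$. With $b$ as in Lemma~\ref{lem:cut}, every integer $r\geq2$ satisfies
\begin{equation}\label{eq:quant}
2\sqrt{s+2|b|-1}\,\cos\frac\pi{r+2}\leq\theta+\frac{2(\theta+1)^{2r+2}}k.
\end{equation}
\end{lemma}
\begin{proof}
Put $\Delta_*=(\theta+1)^2\geq4$. Since $n>18(\theta+1)^4\geq288$, Lemmas~\ref{lem:switch} and~\ref{lem:degree} apply with $\max\{\theta,2\}$ in place of $\theta$. They give $\Delta(F)\leq\Delta_*<k$; for $\theta<2$, we use that $\Delta(F)<5$ is an integer.

If $s+2|b|<2$, then $s=1$ and $b=0$, and \eqref{eq:quant} is trivial. Otherwise, put $y=2\Delta_*^2/n<1$. Lemma~\ref{lem:cut} gives $\overline d(F)\geq s+2|b|-y\geq1$, and so
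\[
\sqrt{s+2|b|-1}\leq\sqrt{\overline d(F)-1}+y.
\]
A ball of radius $r$ in $F$ has at most $\frac43\Delta_*^r$ vertices. By Lemmas~\ref{lem:ball} and~\ref{lem:test}, the left side of \eqref{eq:quant} is at most
\[
\theta+\frac{8\Delta_*^{r+1}}{3n}+\frac{4\Delta_*^2}n\leq\theta+\frac{4\Delta_*^{r+1}}n\leq\theta+\frac{2\Delta_*^{r+1}}k.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $\theta\geq1$ be real, let $L=\lfloor1+\theta^2/4\rfloor$, and define $t\geq3$ by $\theta=2\sqrt L\cos(\pi/t)$. Then $v(k,\theta)\geq2k+2L$ for every $k\geq2$, and equality holds for every
\[
k\geq t^3(\theta+1)^{2t+2}.
\]
\end{theorem}
\begin{proof}
The number $t$ exists because $\sqrt L\leq\theta<2\sqrt L$. The lower bound is Corollary~\ref{cor:lower}. Suppose that $k$ is in the stated range and that some $k$-regular graph with $\lambda_2\leq\theta$ has order $2k+2s$, where $s>L$. Then $k\geq9(\theta+1)^4$, and $s+2|b|\geq L+1$ by Lemma~\ref{lem:cut}. Take $r=\lceil t\rceil-1$, so that $2\leq r<t$ and $r+2\geq t+1$. Lemma~\ref{lem:quant} gives
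\[
2\sqrt L\Bigl(\cos\frac\pi{t+1}-\cos\frac\pi t\Bigr)\leq\frac2{t^3}.
\]
However, $\sin y\geq2y/\pi$ on $[0,\pi/2]$, and therefore
\[
\cos\frac\pi{t+1}-\cos\frac\pi t\geq\frac{\pi}{t(t+1)}\cdot\frac2{t+1}>\frac3{t^3}.
\]
This is a contradiction.
\end{proof}

When $\theta$ is an integer, $\sin^2(\pi/t)\geq3/(\theta^2+3)$, so $t\leq\pi\sqrt{1+\theta^2/3}$. When $\theta=2\sqrt{d-1}$, we have $\sin(\pi/t)=1/\sqrt d$, so $t\leq\pi\sqrt d$. In both cases, the threshold is $(\theta+1)^{O(\theta)}$. The second case answers \cite[Question 8.2]{Gupta}.

\begin{corollary}
For every integer $d\geq3$, we have $v(k,2\sqrt{d-1})=2k+2d$ for all $k\geq(\pi\sqrt d)^3(2\sqrt{d-1}+1)^{2\pi\sqrt d+2}$.
\end{corollary}

An asymptotic formula holds for much smaller degrees.

\begin{corollary}
If $\theta\to\infty$ and $\log k/\log\theta\to\infty$, then $v(k,\theta)=2k+(\frac12+o(1))\theta^2$.
\end{corollary}
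\begin{proof}
For each fixed $r$, the last term of \eqref{eq:quant} tends to $0$. Hence,
\[
v(k,\theta)-2k\leq(1+o(1))\frac{\theta^2}{2\cos^2(\pi/(r+2))}.
\]
Let $r\to\infty$ and use Corollary~\ref{cor:lower}.
\end{proof}

Inequality \eqref{eq:quant} is asymptotically sharp for $r=2$ and $r=4$. For a prime power $q$, the incidence graphs of a generalized quadrangle and a generalized hexagon of order $(q,q)$ are $(q+1)$-regular. They have parts of size $(q^4-1)/(q-1)$ and $(q^6-1)/(q-1)$, and second eigenvalues $\sqrt{2q}$ and $\sqrt{3q}$, respectively \cite{BCN}. Their bipartite complements, together with \eqref{eq:quant}, give
\begin{equation}\label{eq:polygons}
\begin{aligned}
v(k,\sqrt{2q})&=2k+2q+O(\sqrt q)&&\text{for }k=q^3+q^2,\\
v(k,\sqrt{3q})&=2k+2q+O(\sqrt q)&&\text{for }k=q^5+q^4+q^3+q^2.
\end{aligned}
\end{equation}

\section{Extremal graphs for small $\theta$}\label{sec:extremal}
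For $1\leq\theta<2$ and large $k$, the only extremal graph is the bipartite complement of a perfect matching \cite[Theorem 6.2]{Gupta}. We extend this description to three more intervals.

\begin{theorem}\label{thm:extremal}
Fix $\theta\in[2,\frac52)\cup[2\sqrt2,3)\cup[2\sqrt3,\frac72)$. For all sufficiently large $k$, the connected $k$-regular graphs of order $v(k,\theta)$ with $\lambda_2\leq\theta$ are exactly the bipartite complements of the $L$-regular bipartite graphs with parts of size $k+L$ and $\lambda_2\leq\theta$.
\end{theorem}
\begin{proof}
The hypothesis says that $L\in\{2,3,4\}$ and $\theta<(L+3)/2$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:complement}, the listed graphs are extremal. Conversely, let $G$ be extremal, and let $F$ and $b$ be as in Lemma~\ref{lem:quant}. Since $s=L$, the number $b$ is an integer. Since $\theta<2\sqrt L$, inequality \eqref{eq:quant} with a large fixed $r$ forces $b=0$ for large $k$. Thus, every vertex $v$ has degree $L+2a_v$ in $F$.

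Suppose that an edge lies inside $X$ or inside $Y$. Both its ends have degree at least $L+2$ in $F$. Hence, the universal cover of its component contains the tree $T$ with two adjacent vertices of degree $L+2$ and all other vertices of degree $L$. Assign $2^{-i}$ to the vertices of $T$ at distance $i$ from this pair. This is an eigenvector with eigenvalue $(L+3)/2$, and it is square summable because $L-1<4$. Consequently, a ball in $T$ of some fixed radius, centered at one of these two vertices, has spectral radius greater than $\theta$. By Lemma~\ref{lem:ball}, $F$ has a subgraph of bounded order whose spectral radius is at least as large. For large $k$, this contradicts Lemma~\ref{lem:test}.

Therefore, $F$ is $L$-regular and bipartite with parts $X$ and $Y$, and $G$ is its bipartite complement. Lemma~\ref{lem:complement} gives $\lambda_2(F)=\lambda_2(G)\leq\theta$.
\end{proof}

\begin{corollary}\label{cor:two}
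There is an absolute constant $k_0$ such that, for all $k\geq k_0$ and all $1\leq\theta\leq2$,
\[
v(k,\theta)=\begin{cases}2k+2,&\theta<2\cos\frac\pi{k+2},\\[2pt]2k+4,&\theta\geq2\cos\frac\pi{k+2}.\end{cases}
\]
\end{corollary}
\begin{proof}
Let $k$ be large, and let $G$ be connected and $k$-regular with $\lambda_2\leq2$ and order $n>2k+2$. Theorem~\ref{thm:main} with $\theta=2$ gives $n\leq2k+4$. If $n=2k+3$, then $s+2|b|\geq5/2$, which contradicts \eqref{eq:quant} with $\theta=2$ and a large fixed $r$. Hence, $n=2k+4$. By Theorem~\ref{thm:extremal} with $\theta=2$, the graph $G$ is the bipartite complement of a union of even cycles. Its second eigenvalue is $2\cos\frac\pi{k+2}$ if there is one cycle, and $2$ otherwise. The single cycle and Corollary~\ref{cor:lower} supply the lower bounds.
\end{proof}

\section{Further questions}\label{sec:questions}
Let $K(\theta)$ be the least integer such that $v(k,\theta)=2k+2L$ for all $k\geq K(\theta)$. Theorem~\ref{thm:main} bounds $K(\theta)$ from above, and the bound has to depend on $t$. Indeed, an $(L+1)$-regular bipartite graph with $\lambda_2\leq\theta$ and parts of size $m>2L+2$ shows that $K(\theta)>m-L-1$. Since the inequality in Theorem~\ref{thm:ram} is strict, $K(\theta)\to\infty$ as $\theta$ increases to $2\sqrt L$.

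Our bound is not optimal in general. For $L=1$ and $t\geq k_0+2$, Corollary~\ref{cor:two} gives the exact value $K(\theta)=\lfloor t\rfloor-1$. On the other hand, the generalized hexagons show that $K(\sqrt{3q})>q^5$ for every prime power $q$.

\begin{question}
Is $K(\theta)$ bounded by a polynomial in $\theta$ as $\theta$ runs over the positive integers?
\end{question}

A positive answer would give a polynomial bound on the order of an $(L+1)$-regular bipartite graph with $\lambda_2\leq\theta$. The bound of \cite{CKN} for these parameters is $\theta^{O(\theta)}$, as is ours for $K(\theta)$.

The coefficient of $\theta^2$ in \eqref{eq:uniform} is $2$, while \eqref{eq:polygons} shows that it cannot be less than $1$.

\begin{question}
Is $v(k,\theta)\leq2k+(1+o(1))\theta^2$ uniformly for $k\geq4\theta^2(\theta+1)^2$ as $\theta\to\infty$?
\end{question}

Finally, the proof of Theorem~\ref{thm:extremal} does not apply outside the stated intervals.

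\begin{question}
For which $\theta$ are there non-bipartite graphs attaining $v(k,\theta)$ for arbitrarily large $k$?
\end{question}

\end{document}
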